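\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\IND}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Approximating $L_p$ unit balls via a volume argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random vector in $\R^d$ whose marginals have equivalent $L_{2p}$ and $L_p$ norms. Mendelson proved that $c^p d\,\eps^{-2}\log(2/\eps)$ independent copies of $X$ suffice for a trimmed empirical mean to recover the $p$-th moments of all the marginals up to a factor of $1\pm\eps$. We give a short, self-contained proof of that theorem. The vectors on which the estimator fails occupy very little volume, so every vector is the sum of two vectors on which it succeeds, one of them short. A triangle inequality then gives both the upper and the lower bound. The proof uses no nets, symmetrization, VC theory, chaining or concentration of suprema. It needs neither isotropy nor absolute continuity, and it removes a logarithmic loss from the original probability estimate.
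\end{abstract}

\section{Introduction}
Fix $p\geq 1$, and let $X$ be a random vector in $\R^d$ that has a finite $p$-th moment and is not supported in a proper subspace. Then
$$
\|v\|=\left(\E|\inr{X,v}|^p\right)^{1/p}
$$
is a norm on $\R^d$. Its unit ball $B$ is the $L_p$ unit ball of $X$, and the polar of $B$ is the $L_p$ centroid body. Suppose that all we see of $X$ is a sample of independent copies $X_1,\dots,X_N$.

\begin{Question} \label{qu:main}
How large a sample is needed to recover $\|v\|^p$ up to a factor of $1\pm\eps$, simultaneously for all $v\in\R^d$ and with high probability?
\end{Question}

Gu\'edon and Rudelson \cite{GR} showed that for isotropic log-concave vectors the empirical mean $\frac1N\sum_{i}|\inr{X_i,v}|^p$ succeeds with $N=c(p,\eps)d^{p/2}\log d$, when $p\geq2$. For that estimator the power $d^{p/2}$ cannot be lowered, as one sees by testing the direction of $X_1$. Mendelson \cite{Men} discovered that a sample of size proportional to $d$ is enough if the largest values are discarded in each direction. His theorem only calls for the following moment condition.

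\begin{Definition}
For $q>p$, we say that $X$ satisfies an $L_q$--$L_p$ norm equivalence with constant $L$ if $\|\inr{X,v}\|_{L_q}\leq L\|v\|$ for all $v\in\R^d$. Necessarily, $L\geq1$.
\end{Definition}

\begin{framed}
For $0<\theta<1$, Mendelson's estimator is
$$
\Psi_\theta(v)=\frac1N\sum_{j\geq\theta N}\left(|\inr{X_i,v}|^p\right)_j^*,
$$
where $z_1^*\geq\dots\geq z_N^*$ are the numbers $|z_1|,\dots,|z_N|$ in non-increasing order.
\end{framed}

We prove the main result of \cite{Men} in the following form.

\begin{Theorem} \label{thm:main}
Let $X$ satisfy an $L_{2p}$--$L_p$ norm equivalence with constant $L$. Let $0<\eps<1$,
$$
\theta=\frac{\eps^2}{100L^{2p}} \qquad\text{and}\qquad N\geq 1200L^{2p}\,d\,\frac{\log(48p/\eps)}{\eps^2}.
$$
Then with probability at least $1-2\exp\left(-\eps^2N/(1200L^{2p})\right)$,
\begin{equation} \label{eq:main}
(1-\eps)\E|\inr{X,v}|^p\leq\Psi_\theta(v)\leq(1+\eps)\E|\inr{X,v}|^p\qquad\text{for all }v\in\R^d.
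\end{equation}
\end{Theorem}

Since $\log(48p/\eps)\leq 6p\log(2/\eps)$, the condition on $N$ holds whenever
$$
N\geq c_1^p\,d\,\frac{\log(2/\eps)}{\eps^2},\qquad c_1=7200L^2,
$$
which is the sample size in \cite{Men}. The theorem there is stated for isotropic, absolutely continuous vectors and has three cases. Theorem \ref{thm:main} covers all of them.
\begin{description}
\item{$(a)$} Under an $L_{2p}$--$L_p$ norm equivalence, \cite{Men} bounds the probability of failure by $2\exp(-c\eps^2N/\log^2(2/\eps))$. Theorem \ref{thm:main} improves that to $2\exp(-c\eps^2N)$.
\item{$(b)$} Under an $L_q$--$L_p$ norm equivalence with $q>2p$, the bound in \cite{Men} is $2\exp(-c\eps^2N)$. As $\|\cdot\|_{L_{2p}}\leq\|\cdot\|_{L_q}$, Theorem \ref{thm:main} applies with the same $L$, and its constants do not depend on $q$.
\item{$(c)$} A log-concave vector satisfies an $L_q$--$L_p$ norm equivalence with constant $Cq/p$ for all $q>p\geq1$, where $C$ is absolute (Borell's lemma; see \cite[Section 2.4]{BGVV}). So Theorem \ref{thm:main} applies, with $L$ and $c_1$ absolute constants.
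\end{description}

\begin{Remark} \label{rem:constants}
The arXiv statement of \cite{Men} sets $\theta=c_0\eps^2N$, where the factor $N$ is a misprint, and it displays no dependence on $p$ in $c_0$ or in the probability estimates. The factor $L^{-2p}$ in Theorem \ref{thm:main} is not a loss. It is implicit in the original proof, whose error bounds contain $\sqrt{\theta}\,\|\inr{X,v}\|_{L_q}^p$ with $q\geq2p$. In Section \ref{sec:remarks} we show that both constants must decay exponentially in $p$, even for a log-concave variable on the line.
\end{Remark}

The proof in \cite{Men} compares the empirical and true measures of all the sets $\{|\inr{\cdot,v}|>t\}$, using VC theory and Talagrand's concentration inequality at each dyadic scale. It then locates the empirical quantiles and integrates the tails. Relative VC inequalities (see \cite{Por} for a short recent proof) can replace Talagrand's inequality, but they still rest on symmetrization and shatter coefficients, and the tail integration remains.

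Later work obtains uniformity in other ways. Bartl and Mendelson use Wasserstein estimates on the marginals \cite{BM1}, a uniform Dvoretzky--Kiefer--Wolfowitz inequality \cite{BM2} and, for a different estimator, generic chaining \cite{BM3}. Oliveira and Resende \cite{ORe} bound the uniform error of trimmed means in terms of expected suprema of empirical processes. Closest in spirit to this note are the PAC-Bayesian arguments of Abdalla and Zhivotovskiy \cite{AZ} and of Oliveira and Rico \cite{ORi} for $p=2$, and of Oliveira, Rico and Thompson \cite{ORT} for integer moments. They also average over perturbations of $v$. In \cite{ORT}, for instance, a counting process and a truncated process are smoothed by a gaussian, the smoothing errors are estimated, and Bousquet's inequality is applied. These papers establish more than Theorem \ref{thm:main} in several respects, such as dimension-free bounds and resistance to corruption. Our aim is to show that Theorem \ref{thm:main} itself needs none of these tools.

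\medskip
The proof has two parts. Section \ref{sec:triangle} is deterministic: if the estimator is accurate outside a set of small volume, then it is accurate everywhere. Section \ref{sec:volume} bounds that volume, which by Fubini's theorem is a question about one fixed vector. Throughout, $\eps$ and $\theta$ are as in Theorem \ref{thm:main}, $\vol$ is Lebesgue measure on $\R^d$, and $|I|$ is the cardinality of $I\subset\{1,\dots,N\}$.

\section{From most vectors to all vectors} \label{sec:triangle}
In this section the sample is fixed.

\begin{framed}
Call $u\in\R^d$ \emph{good} if
$$
\Psi_{\theta/2}(u)\leq\left(1+\frac\eps2\right)\|u\|^p\qquad\text{and}\qquad\Psi_{3\theta/2}(u)\geq\left(1-\frac\eps2\right)\|u\|^p.
$$
Let $D$ be the set of vectors in $2B$ that are not good, and put $\eta=\eps/(8p)$.
\end{framed}

\begin{Theorem} \label{thm:deterministic}
If $\vol(D)<\frac12\vol(\eta B)$, then \eqref{eq:main} holds.
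\end{Theorem}

The best way to reduce a sum by deleting terms is to delete the largest ones. Therefore, for $0<\alpha<1$,
\begin{equation} \label{eq:min}
\Psi_\alpha(v)=\min_{|I|<\alpha N}\ \frac1N\sum_{i\notin I}|\inr{X_i,v}|^p.
\end{equation}
It follows that $\Psi_\alpha^{1/p}$ obeys a triangle inequality in which the trimming levels add up.

\begin{Lemma} \label{lem:triangle}
If $\alpha,\beta>0$ and $\alpha+\beta<1$, then for all $x,y\in\R^d$,
$$
\Psi_{\alpha+\beta}^{1/p}(x\pm y)\leq\Psi_\alpha^{1/p}(x)+\Psi_\beta^{1/p}(y).
$$
\end{Lemma}

\begin{proof}
Let $I$ and $J$ attain the minimum in \eqref{eq:min} for $\Psi_\alpha(x)$ and $\Psi_\beta(y)$. Then $|I\cup J|<(\alpha+\beta)N$. Apply Minkowski's inequality on the complement of $I\cup J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deterministic}]
By homogeneity, assume that $\|v\|=1$. The set $D\cup(v-D)$ has smaller volume than $\eta B$, so some $w\in\eta B$ lies outside it. Both $w$ and $u=v-w$ belong to $2B\setminus D$. Thus
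$$
v=u+w,\qquad u\text{ and }w\text{ are good},\qquad\|w\|\leq\eta,\qquad 1-\eta\leq\|u\|\leq1+\eta.
$$
Put $a=(1-\eps/2)^{1/p}$ and $b=(1+\eps/2)^{1/p}$, and note that $b\leq3a$. Lemma \ref{lem:triangle}, applied to $v=u+w$ and to $u=v-w$, gives
\begin{align*}
\Psi_\theta^{1/p}(v)&\leq\Psi_{\theta/2}^{1/p}(u)+\Psi_{\theta/2}^{1/p}(w)\leq b(1+2\eta),\\
\Psi_\theta^{1/p}(v)&\geq\Psi_{3\theta/2}^{1/p}(u)-\Psi_{\theta/2}^{1/p}(w)\geq a(1-\eta)-b\eta\geq a(1-4\eta).
\end{align*}
Since $(1+2\eta)^p\leq e^{\eps/4}\leq1+\eps/3$ and $(1-4\eta)^p\geq1-\eps/2$, we conclude that
\[
1-\eps\leq\left(1-\frac\eps2\right)^2\leq\Psi_\theta(v)\leq\left(1+\frac\eps2\right)\left(1+\frac\eps3\right)\leq1+\eps. \qedhere
\]
\end{proof}

\begin{Remark}
Both ingredients are classical. Lemma \ref{lem:triangle} is the subadditivity of the error of best $k$-term approximation in $\ell_p^N$. The decomposition $v=u+w$ is the argument behind Steinhaus's theorem on difference sets \cite{St}, and using it to pass from most inputs to all inputs is the self-correction idea of Blum, Luby and Rubinfeld \cite{BLR}. Integrating over directions in place of a union bound is familiar from Szarek's proof of Kashin's theorem \cite{Sz} and from the PAC-Bayesian method. The contribution here is to combine these ideas for trimmed means, which we have not seen done elsewhere.
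\end{Remark}

\section{The volume of the exceptional set} \label{sec:volume}
Set
$$
\Delta=\frac\theta6=\frac{\eps^2}{600L^{2p}}.
$$
The only probabilistic estimate we need concerns a single random variable. Its proof is the usual comparison of a trimmed mean with a truncated one (as in \cite{LM,ORi}), with exponential moments bounded in the manner of Catoni \cite{Cat}.

\begin{Lemma} \label{lem:single}
Each fixed $u\in\R^d$ is good with probability at least $1-3e^{-\Delta N}$.
\end{Lemma}

\begin{proof}
The zero vector is always good, so by homogeneity assume that $\|u\|=1$. Let
$$
\lambda=\frac{\sqrt\Delta}{L^p},\qquad W_i=\lambda|\inr{X_i,u}|^p,\qquad Z_i=\min\{W_i,1\}.
$$
Then $\E W_i=\lambda$, and $\E W_i^2\leq\Delta$ by the norm equivalence. For $t\geq0$,
$$
e^{\IND_{\{t>1\}}}\leq1+2t^2\qquad\text{and}\qquad e^{\pm\min\{t,1\}}\leq1\pm t+t^2.
$$
Indeed, for $t\leq1$ use that $e^s\leq1+s+s^2$ on $[-1,1]$, and for $t>1$ use that $1\leq e\leq3$. Taking expectations, $\E e^{\IND_{\{W_i>1\}}}\leq e^{2\Delta}$ and $\E e^{\pm(Z_i-\lambda)}\leq e^\Delta$. By independence and three applications of Markov's inequality, with probability at least $1-3e^{-\Delta N}$,
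\begin{equation} \label{eq:event}
|\{i:W_i>1\}|<3\Delta N\qquad\text{and}\qquad\left|\frac1N\sum_{i=1}^NZ_i-\lambda\right|\leq2\Delta.
\end{equation}

Assume that \eqref{eq:event} holds. As $3\Delta=\theta/2$, the set $I=\{i:W_i>1\}$ may be used in \eqref{eq:min}, and
$$
\lambda\Psi_{\theta/2}(u)\leq\frac1N\sum_{i=1}^NZ_i\leq\lambda+2\Delta.
$$
Also, $Z_i\leq W_i$, $Z_i\leq1$ and $3\theta/2=9\Delta$, so
$$
\lambda\Psi_{3\theta/2}(u)\geq\min_{|I|<9\Delta N}\frac1N\sum_{i\notin I}Z_i\geq\frac1N\sum_{i=1}^NZ_i-9\Delta\geq\lambda-11\Delta.
$$
Finally, $11\Delta/\lambda=11\eps/\sqrt{600}<\eps/2$. Hence $u$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:min}, $\Psi_\alpha(u)$ is jointly continuous in $u$ and the sample, so Fubini's theorem applies. With Lemma \ref{lem:single} it gives
$$
\E\vol(D)=\int_{2B}\PP(u\text{ is not good})\,du\leq3e^{-\Delta N}\vol(2B).
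$$
The condition on $N$ says that $d\log(48p/\eps)\leq\Delta N/2$. By Markov's inequality,
$$
\PP\left(\vol(D)\geq\tfrac12\vol(\eta B)\right)\leq6\left(\frac2\eta\right)^de^{-\Delta N}\leq2\left(\frac{48p}\eps\right)^de^{-\Delta N}\leq2e^{-\Delta N/2}.
$$
Outside this event, \eqref{eq:main} holds by Theorem \ref{thm:deterministic}.
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}
We first justify the last claim of Remark \ref{rem:constants}. Take $d=1$, $\eps=1/2$ and $p\geq4$, and let $X$ have the density $\frac12e^{-|x|}$. It is log-concave, and it is isotropic after a rescaling that does not affect \eqref{eq:main}. Put $t=p/(2e)$ and $\kappa=\PP(|X|>t)=e^{-p/(2e)}$. Then $\E|X|^p\geq p^p\,\PP(|X|>p)=(2t)^p$. If fewer than $\theta N$ of the $|X_i|$ exceed $t$, we have
$$
\Psi_\theta(1)\leq t^p\leq2^{-p}\,\E|X|^p,
$$
and \eqref{eq:main} fails. When $\theta>\kappa$, the probability of this event tends to $1$ as $N\to\infty$. For any $\theta>0$, its probability is at least $(1-\kappa)^N\geq e^{-2\kappa N}$. So if \eqref{eq:main} is to hold with probability $1-2e^{-cN}$ for some $c>0$ and all large $N$, then $\theta\leq e^{-p/(2e)}$ and $c\leq2e^{-p/(2e)}$.

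\medskip
The dimension enters the proof only through the ratio $\vol(2B)/\vol(\eta B)=(16p/\eps)^d$. That ratio is the same for every norm, which is why isotropy plays no role. It is also the source of the factor $\log(2/\eps)$ that our sample size shares with \cite{Men}. For log-concave vectors that factor was removed in \cite{BM1}, and the argument given here does not recover that refinement.

\end{document}
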